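\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[round,authoryear]{natbib}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ind}{{\bf 1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{{\bf e}}
\newcommand{\lex}{\le_{\rm lex}}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Moment Conditions for the Invariance Principle for Stationary Random Fields}
\author{Claude}
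\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\maketitle

\begin{abstract}
We prove an invariance principle for stationary random fields, uniformly over a class of sets, under a projective condition measured in a norm determined by the entropy of the class. For rectangles only second moments are needed, and one may choose between the conditions of Hannan and of Maxwell and Woodroofe separately in each direction. Any order $p>2$ suffices for every Vapnik--Chervonenkis class. For martingale differences the norm is optimal. We also find the exact moment condition under which lexicographic martingale differences satisfy the invariance principle over rectangles. A finite variance is not enough, which disproves a conjecture of Dedecker.
\end{abstract}

\section{Introduction}
Donsker's theorem of 1951 was carried over to multiparameter sums by \citet{wichura}, and then to sums over large classes of sets by \citet{bass}, \citet{AP} and \citet{ziegler}. In these results the summands are independent, and a finite variance is enough. For a centered stationary sequence $\{f\circ T^k\}$, adapted to a stationary filtration with trivial remote past, independence can be replaced by the convergence of any one of the series
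\begin{equation}\label{eq:three}
\begin{gathered}
\sum_k\|\E(f\circ T^k\mid\F_0)-\E(f\circ T^k\mid\F_{-1})\|_2,\\
\sum_k\frac{\|\E(f\circ T^k\mid\F_0)\|_2}{k^{1/2}},\qquad
\sum_k\frac{\|\E(\sum_{i=1}^kf\circ T^i\mid\F_0)\|_2}{k^{3/2}}.
\end{gathered}
\end{equation}
The first condition is due to \citet{hannan} and the third to \citet{MW}; see also \citet{PU}.

\citet{WW} extended the second condition to causal functions of an i.i.d.\ field on $\Z^d$. Their hypothesis is
\begin{equation}\label{eq:WW}
\widetilde\Delta_{d,p}(f)=\sum_{k\in\N^d}\frac{\|\E(f\circ T_k\mid\F_{\bf 1})\|_p}{(k_1\cdots k_d)^{1/2}}<\infty .
\end{equation}
They obtained the central limit theorem for $p=2$, and the invariance principle over the rectangles $[0,t]$ for $p>2$. The invariance principle over rectangles was later proved with second moments by \citet{VW} under Hannan's condition, and by \citet{giraudo} under the Maxwell--Woodroofe condition. See \citet{PZ} for the corresponding central limit theorem and \citet{CDM} for $L^1$ criteria.

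Beyond rectangles, the known results need much more integrability. \citet{dedecker} treated bounded fields under Dudley's entropy condition. \citet{EVW} require dependence coefficients in $L^p$ with $p>2(V-1)$ for a Vapnik--Chervonenkis (VC) class of index $V$, and exponential moments for larger classes. \citet{KVW} gave results of the same kind under Hannan's condition. In the other direction, \citet{EV} and \citet{EO} showed that no fixed $p$ serves all classes satisfying Dudley's condition. We determine the exact balance between moments and entropy.

We need some notation. Let $d\ge2$. A {\it product probability space} is $\R^{\Z^d}$ with a law under which the coordinates $\epsilon_k$ are i.i.d. The shifts are given by $\epsilon_l\circ T_k=\epsilon_{k+l}$. We write $\preceq$ and $\lex$ for the coordinatewise and lexicographic orders, $\e_q$ for the unit vectors, and
\[
\F_k=\sigma(\epsilon_l:l\preceq k),\qquad \F^q_i=\sigma(\epsilon_l:l_q\le i),\qquad \G_k=\sigma(\epsilon_l:l\lex k).
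\]
With $\E^q_i=\E(\,\cdot\mid\F^q_i)$ and $U_qf=f\circ T_{\e_q}$, put
\[
P^q_i=\E^q_i-\E^q_{i-1},\qquad K_q=\E^q_0U_q,\qquad \Pi_k=\E(\,\cdot\mid\G_k)-\E(\,\cdot\mid\G_{k-\e_d}).
\]

Throughout, $\A$ is a class of Borel subsets of $[0,1]^d$ that contains $[0,1]^d$. It carries the pseudometric $\rho(A,A')=\lambda(A\triangle A')$, where $\lambda$ is Lebesgue measure. For $n\in\N^d$ let $|n|=n_1\cdots n_d$, let $nA$ be the coordinatewise dilation of $A$, and let $R_k=\prod_q(k_q-1,k_q]$. Define
\[
B_n(f;A,t)=\sum_{k}\lambda(nA\cap R_k)\,\lambda(n[0,t]\cap R_k)\,f\circ T_k,\qquad A\in\A,\ t\in[0,1]^d,
\]
and $S_n(f,A)=B_n(f;A,{\bf 1})$, $S_n(f)=S_n(f,[0,1]^d)$. Thus $B_n(f;[0,1]^d,\cdot)$ is the process studied by Wang and Woodroofe, and $S_n(f,\cdot)$ is the usual set-indexed process. Let $\B$ be the centered Gaussian process with covariance $\lambda(A\cap A')$. Weak convergence is taken in the space of uniformly continuous functions on the index set, with the supremum norm, and $n\to\infty$ means $\min_qn_q\to\infty$. The {\it invariance principle over $\A$} is the statement
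\[
|n|^{-1/2}S_n(f,\cdot)\Rightarrow\sigma\B(\cdot)\quad\text{on }\A .
\]

For $j\ge0$, let $e_j(\A)$ be the infimum of the $s$ such that $\A$ is covered by at most $2^{2^j}$ closed $\rho$-balls of radius $s$ centered in $\A$. For a random variable $Y$ let $Q_Y(u)=\inf\{x\ge0:\PP(|Y|>x)\le u\}$. For $0\le s\le1$ and $\ell\ge1$ set
\begin{equation}\label{eq:norm}
\|Y\|_{(s)}=\Big(\int_0^sQ_Y^2(u)\,du\Big)^{1/2},\qquad
\|Y\|_{\A,\ell}=\|Y\|_2+\sum_{j\ge0}2^{j\ell/2}\|Y\|_{(e_j(\A))}.
\end{equation}
Finally, split the directions $\{1,\dots,d\}$ into three possibly empty sets $H,W,M$, one for each series in \eqref{eq:three}, and put
\[
L^q_i=\begin{cases}P^q_i,& q\in H,\ i\in\Z,\\ i^{-1/2}K_q^{i-1},& q\in W,\ i\ge1,\\ i^{-3/2}(I+K_q+\dots+K_q^{i-1}),& q\in M,\ i\ge1,\end{cases}
\]
\[
\Delta_\A(f)=\sum_k\|L^1_{k_1}\cdots L^d_{k_d}f\|_{\A,d}.
\]

\begin{Thm}\label{thm:1}
Let $f\ne0$ be centered and square integrable on a product probability space.
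\begin{itemize}
\item[(a)] Suppose that $f$ is $\F^q_0$-measurable for $q\in W\cup M$, and that $\ind_A(x)$ does not depend on $x_q\in[0,1]$ for $q\in M$ and $A\in\A$. If $\Delta_\A(f)<\infty$, then $\sigma^2=\lim_n\E S_n(f)^2/|n|$ exists and is finite, and
\[
|n|^{-1/2}B_n(f;A,t)\Rightarrow\sigma\B(A\cap[0,t])\quad\text{on }\A\times[0,1]^d.
\]
\item[(b)] If $\sum_{k\in\Z^d}\|\Pi_kf\|_{\A,1}<\infty$, then the same limit $\sigma^2$ exists, and the invariance principle over $\A$ holds.
\end{itemize}
\end{Thm}

\begin{Coro}\label{cor:1}
In Theorem~\ref{thm:1}, the norm $\|\cdot\|_{\A,\ell}$, with $\ell=d$ in (a) and $\ell=1$ in (b), may be replaced by
\begin{itemize}
\item[(i)] $\|\cdot\|_2$, if $\A$ is finite;
\item[(ii)] $\|\cdot\|_p$ for any $p>2$, if $\A$ is a VC class;
\item[(iii)] $\|\cdot\|_p$ for any $p>2/(1-\ell\beta)$, if the covering numbers of $\A$ satisfy $\log N(\A,\rho,s)=O(s^{-\beta})$ with $0<\beta<1/\ell$.
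\end{itemize}
\end{Coro}

Take first $\A=\{[0,1]^d\}$. Part (a) is then an invariance principle over rectangles with second moments. With all directions in $H$ it is the theorem of \citet{VW}. With all directions in $M$ it is the theorem of \citet{giraudo} for adapted fields on product spaces. Mixed choices cover fields to which neither theorem applies (Example~\ref{ex:mixed}).

Next put all directions in $W$. Then the hypothesis \eqref{eq:WW} of Wang and Woodroofe, for any one $p>2$, gives the invariance principle over every VC class, and over every class with $\beta<(1-2/p)/d$. For directions in $M$, the restriction on $\A$ cannot simply be dropped (Example~\ref{ex:MW}).

Our second result shows that the norm \eqref{eq:norm} is the right one. For $Y\in L^2$, consider all $f$, on all product probability spaces, such that $\PP(|f|>x)\le\PP(|Y|>x)$ for all $x\ge0$. Among these, let $\mathcal D_d(Y)$ consist of the {\it orthomartingale differences}, $f=P^1_0\cdots P^d_0f$. Let $\mathcal D_1(Y)$ consist of the {\it lexicographic martingale differences}, $f=\Pi_{\bf 0}f$. Put
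\[
I_\ell(Y)=\int_e^\infty\|Y\ind_{\{|Y|>x\}}\|_2\,(\log x)^{\ell/2-1}\,\frac{dx}x .
\]

\begin{Thm}\label{thm:2}
Let $Y\in L^2$ and $\ell\in\{1,d\}$.
\begin{itemize}
\item[(i)] Let $s_j$ be nonincreasing, with $s_j\to0$ and $2^{-2^j}\le s_j\le1$. Consider the classes $\A$ such that $e_{j+c}(\A)\le s_j$ for some $c\in\N$ and all $j$. The invariance principle holds over all these classes for all $f\in\mathcal D_\ell(Y)$ if and only if $\sum_j2^{j\ell/2}\|Y\|_{(s_j)}<\infty$.
\item[(ii)] It holds over all VC classes for all $f\in\mathcal D_\ell(Y)$ if and only if $I_\ell(Y)<\infty$.
\item[(iii)] It holds over the rectangles $\{[0,t]:t\in[0,1]^d\}$ for all $f\in\mathcal D_1(Y)$ if and only if $I_1(Y)<\infty$.
\end{itemize}
In each counterexample, $|n|^{-1/2}\sup_A|S_n(f,A)|$ is unbounded in probability along cubes.
\end{Thm}

The integral $I_\ell(Y)$ is finite if $\E Y^2\log^{\ell+\delta}(e+|Y|)<\infty$ for some $\delta>0$. This fails for $\delta=0$, as one sees by taking $\|Y\ind_{\{|Y|>x\}}\|_2\asymp(\log x)^{-\ell/2}/\log\log x$. Similarly, the choice $Q_Y(u)\asymp u^{-1/p}/\log(1/u)$ near $0$ shows that Corollary~\ref{cor:1}(iii) fails at $p=2/(1-\ell\beta)$.

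\citet{dedecker} proved the invariance principle over rectangles under a moment of order greater than two and a projective criterion whose terms all vanish for lexicographic martingale differences. The version with second moments is conjectured in his Remark~1, and is recalled in Section~4 of \citet{WW}. By Theorem~\ref{thm:2}(iii), it is false in every dimension $d\ge2$.

\begin{Rem}
Parts (i) and (ii) of Theorem~\ref{thm:2} concern all classes of a given size. A particular class may need less, as rectangles do for orthomartingales. Also, the theorem of \citet{giraudo} allows general commuting filtrations and a nonadapted Maxwell--Woodroofe condition, which we do not treat.
\end{Rem}

Section~\ref{sec:m} reduces the problem to an approximation by $m$-dependent fields. Theorem~\ref{thm:1} is proved in Section~\ref{sec:IP} and Theorem~\ref{thm:2} in Section~\ref{sec:opt}. Section~\ref{sec:lin} deals with linear random fields. The maximal inequality behind the positive results is proved in Section~\ref{sec:max}, and two lemmas are proved in Section~\ref{sec:aux}.

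\section{$m$-Dependent Approximation}\label{sec:m}
We begin with the properties of the norms. They follow from the formula
\[
\|Y\|_{(s)}^2=\sup\{\E(Y^2\psi):0\le\psi\le1,\ \E\psi\le s\}.
\]
Each $\|\cdot\|_{(s)}$ is a seminorm that depends only on the law. Conditional expectations are contractions for it, by Jensen's inequality and conditioning of $\psi$. For $2\le p\le\infty$,
\begin{equation}\label{eq:holder}
s^{1/2}\|Y\|_2\le\|Y\|_{(s)}\le s^{1/2-1/p}\|Y\|_p .
\end{equation}
In particular, if some $Y\neq0$ has $\|Y\|_{\A,\ell}<\infty$, then Dudley's entropy condition holds:
\begin{equation}\label{eq:dudley}
\sum_j2^{j/2}e_j(\A)^{1/2}<\infty .
\end{equation}
We use dominated convergence in the following form.
\begin{quote}
(DC) Suppose that $\sum_k\|Y_k\|_{\A,\ell}<\infty$, that $\|Y_{k,m}\|_{(s)}\le2\|Y_k\|_{(s)}$ for all $k,m,s$, and that $\|Y_{k,m}\|_2\to0$ as $m\to\infty$ for each $k$. Then $\sum_k\|Y_{k,m}\|_{\A,\ell}\to0$.
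\end{quote}

Call a function {\it local} if it is measurable with respect to $\F_{\langle m\rangle}=\sigma(\epsilon_k:|k|_\infty\le m)$ for some $m$. Let $\mathbb T$ be either $[0,1]^d$ or $\{{\bf 1}\}$, and define
\[
\|f\|_*=\sup_{n\in\N^d}|n|^{-1/2}\Big\|\sup_{A\in\A,\,t\in\mathbb T}|B_n(f;A,t)|\Big\|_2 .
\]
Under \eqref{eq:dudley} the index set is totally bounded and the paths are Lipschitz, so the supremum is measurable. For fixed $n$, the expression on the right is continuous in $f\in L^2$. Hence $\|\sum_if_i\|_*\le\sum_i\|f_i\|_*$ for series converging in $L^2$. The next lemma is a uniform version of the approximation scheme of \citet{WW}.

\begin{Lem}\label{lem:approx}
Assume \eqref{eq:dudley}. Suppose that $\|f-g_m\|_*\to0$ for some bounded centered local functions $g_m$. Then $\sigma^2=\lim_n\E S_n(f)^2/|n|$ exists and is finite, and $|n|^{-1/2}B_n(f;A,t)\Rightarrow\sigma\B(A\cap[0,t])$ on $\A\times\mathbb T$.
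\end{Lem}
\begin{proof}
First let $g$ be bounded, centered and $\F_{\langle m\rangle}$-measurable. A linear combination of values of $B_n(g)$ has the form $\sum_kc_{n,k}\,g\circ T_k$ with uniformly bounded coefficients. Put $\varphi_n(x)=c_{n,k}$ for $nx\in R_k$. Averages over shrinking cells converge in $L^2$, so $\varphi_n\to\varphi$ in $L^2(\R^d)$, where $\varphi$ is the same combination of the indicators $\ind_{A\cap[0,t]}$. After division by $|n|$, the variance is the finite sum
\[
\sum_l\E(g\cdot g\circ T_l)\int\varphi_n(x)\varphi_n(x+l/n)\,dx .
\]
It tends to $\sigma_g^2\int\varphi^2$, with $\sigma_g^2=\sum_l\E(g\cdot g\circ T_l)$. Since the dependence has finite range, the $r$-th cumulant of the normalized sum is $O(|n|^{1-r/2})$. So the finite-dimensional distributions converge.

On each residue class modulo $2m+1$, the variables $g\circ T_k$ are independent. By Hoeffding's inequality, $|n|^{-1/2}B_n(g)$ is therefore sub-Gaussian, uniformly in $n$, for a multiple of the pseudometric $(\rho(A,A')+|t-t'|_1)^{1/2}$. Tightness follows from \eqref{eq:dudley} and Dudley's bound \citep[Corollary~2.2.8]{vdVW}.

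Finally, $[0,1]^d\in\A$. Hence all limit points of $|n|^{-1/2}\|S_n(f)\|_2$ lie within $\|f-g_m\|_*$ of $\sigma_{g_m}$. So $\sigma$ exists and $\sigma_{g_m}\to\sigma$. Apply Theorem~3.2 of \citet{billingsley}.
\end{proof}

\section{An Invariance Principle}\label{sec:IP}
Write $[N]=\{1,\dots,N\}$. Consider $\ell$ filtrations $\{\mathcal H^q_i\}_{0\le i\le N_q}$ whose conditional expectations commute, and let
\[
\Theta_u=\prod_{q=1}^\ell\big(\E(\,\cdot\mid\mathcal H^q_{u_q})-\E(\,\cdot\mid\mathcal H^q_{u_q-1})\big),\qquad u\in[N_1]\times\dots\times[N_\ell].
\]
A family with $D_u=\Theta_uD_u$ for all $u$ is an {\it $\ell$-fold martingale difference array}. The following inequality is proved in Section~\ref{sec:max}. It holds on any probability space.

\begin{Prop}\label{prop:max}
Let a finite set $V$ be the disjoint union of $V_1,\dots,V_b$. Suppose that each $V_c$ is identified with a rectangle on which $\{D_u\}$ is an $\ell$-fold martingale difference array, and that all $D_u$ have the law of $D$. For $a\in\R^V$ put
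\[
\Phi(a)=\sum_{c=1}^b\max_{t\in V_c}\Big|\sum_{u\in V_c,\,u\preceq t}a_uD_u\Big| .
\]
Let $w:\A\to[0,1]^V$ satisfy $\sum_u|w_u(A)-w_u(A')|\le|V|\rho(A,A')$. Then
\[
\Big\|\sup_{A\in\A}\Phi(w(A))\Big\|_2\le C_\ell\,(b|V|)^{1/2}\|D\|_{\A,\ell}.
\]
\end{Prop}

On a product space, conditional expectations given subfamilies of the $\epsilon_k$ commute. Operators attached to different directions $q$ also commute. Moreover $U_q\E^q_i=\E^q_{i+1}U_q$, so on $\F^q_0$-measurable functions
\[
K_q^i=\E^q_0U_q^i=U_q^i\E^q_{-i},\qquad i\ge0 .
\]
By Kolmogorov's zero--one law, $\E^q_{-i}g\to0$ in $L^2$ for centered $g$. In the rest of this section, $\|\cdot\|$ stands for $\|\cdot\|_{\A,d}$.

\begin{Lem}\label{lem:bound}
Under the assumptions of Theorem~\ref{thm:1}(a), with $\mathbb T=[0,1]^d$, we have $\|f\|+\|f\|_*\le C_d\Delta_\A(f)$.
\end{Lem}
\begin{proof}
{\it Step 1: dyadic form of the condition.} Define operators and weights by
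\[
(\Lambda^q_j,\theta^q_j)=\begin{cases}(P^q_j,\ 1),&q\in H,\ j\in\Z,\\
(\E^q_{1-2^j}-\E^q_{1-2^{j+1}},\ 2^{j/2}),&q\in W,\ j\ge0,\\
(\sum_{0\le i<2^j}K_q^i,\ 2^{-j/2}),&q\in M,\ j\ge0.\end{cases}
\]
If $q\in W\cup M$ and $g$ is $\F^q_0$-measurable, then $\sum_j\theta^q_j\|\Lambda^q_jg\|\le C\sum_i\|L^q_ig\|$. For $q\in W$, this holds because $\|\Lambda^q_jg\|\le2\|\E^q_{1-2^j}g\|$ and $\|\E^q_{1-i}g\|$ is nonincreasing in $i$. For $q\in M$, the sequence $\gamma_i=i^{3/2}\|L^q_ig\|$ is subadditive. Hence $\gamma_{2^j}\le2^{1-j}\sum_{i\le2^j}\gamma_i$, and we sum over $j$.

Put $f_j=\prod_q\Lambda^q_{j_q}f$ and $\theta_j=\prod_q\theta^q_{j_q}$. Applying the above one direction at a time gives
\begin{equation}\label{eq:dyadic}
\sum_j\theta_j\|f_j\|\le C\Delta_\A(f).
\end{equation}
The $f_j$ with $j_q=0$ for all $q\in M$ sum to $f$ in $L^2$, and they have $\theta_j\ge1$. This bounds $\|f\|$.

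{\it Step 2: the directions in $M$.} Fix $q\in M$ and drop it from the notation. For an integer $\tau\ge0$ let $\tau_j=\lfloor\tau/2^j\rfloor$. We use the dyadic decomposition of \citet{PUW}, in the form
\begin{equation}\label{eq:PUW}
\sum_{0\le i<\tau}U^i=\sum_{j\ge0}\Big[\sum_{0\le i<\tau_{j+1}}U^{i2^{j+1}}\big(U^{2^j}-K^{2^j}\big)+\ind_{\{\tau_j\text{ odd}\}}U^{(\tau_j-1)2^j}\Big]\Lambda_j .
\end{equation}
To check it, put $\Sigma_j=\sum_{0\le i<\tau_j}U^{i2^j}\Lambda_j$ and pair consecutive terms. Since
\[
(I+U^{2^j})\Lambda_j=\Lambda_{j+1}+(U^{2^j}-K^{2^j})\Lambda_j,
\]
the $j$-th term on the right of \eqref{eq:PUW} equals $\Sigma_j-\Sigma_{j+1}$.

{\it Step 3: the estimate.} Fix $n$. The function $B_n(f;A,t)$ is affine in each $t_q$ between grid points, so we may assume that $nt\in\Z^d$. Expand $f$ as at the end of Step~1, and insert \eqref{eq:PUW} in each direction of $M$. This yields one term for each $j$ and each $J\subset M$, where $J$ is the set of directions in which the first part of the bracket is chosen. For this term put
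\[
D=\prod_{q\in J}\big(U_q^{2^{j_q}}-K_q^{2^{j_q}}\big)f_j,\qquad
V=\prod_{q\notin M}[n_q]\times\prod_{q\in J}\big[\lfloor n_q2^{-j_q-1}\rfloor\big].
\]
Then $\|D\|\le2^d\|f_j\|$. For $u\in V$, let $D_u$ be the shift of $D$ by $u_q$ in each direction $q\notin M$ and by $(u_q-1)2^{j_q+1}$ in each direction $q\in J$.

We have $D=\Lambda^q_{j_q}D$ for $q\notin M$, and $D=(\E^q_{2^{j_q}}-\E^q_0)D$ for $q\in J$. Split $V$ according to the residues of $u_q$ modulo $2^{j_q}$, $q\in W$. This gives $b\le\prod_{q\in W}2^{j_q}$ arrays of $\ell$-fold martingale differences, with $\ell=d-|M\setminus J|$. The weights $\lambda(nA\cap R_k)$ do not depend on $k_q$ for $q\in M$. They therefore define a map $w$ as in Proposition~\ref{prop:max}, and
\[
\|\sup\nolimits_A\Phi(w(A))\|_2\le C(b|V|)^{1/2}\|f_j\| .
\]
If $\ell=0$, then $V$ is a point and this bound is trivial.

In a direction $q\in M\setminus J$, the integer $\tau_{j_q}$ takes at most $n_q2^{-j_q}$ odd values. The supremum of our term over $A$ and $t$ is thus bounded by the maximum of at most $\prod_{q\in M\setminus J}n_q2^{-j_q}$ shifts of $\sup_A\Phi(w(A))$. Bounding the squared maximum by the sum of squares, we find that its $L^2$ norm is at most
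\[
C\Big(b|V|\prod_{q\in M\setminus J}n_q2^{-j_q}\Big)^{1/2}\|f_j\|\le C|n|^{1/2}\theta_j\|f_j\| .
\]
Sum over $J$ and $j$, and use \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
(a) Call a function {\it admissible} if it is centered and $\F^q_0$-measurable for all $q\in W\cup M$. By Lemma~\ref{lem:bound}, $\|f\|<\infty$, so \eqref{eq:dudley} holds. By Lemmas~\ref{lem:approx} and~\ref{lem:bound}, it is enough to approximate $f$ in the norm $\Delta_\A$ by bounded local admissible functions.

Let $\Delta'$ be the part of the series $\Delta_\A$ in which $k_q=1$ for all $q\in M$. We first approximate $f$ in $\Delta'$. Each term of $\Delta'(f)$ is a constant times $\|Rf\|$, where $R$ is a product of operators $P^q_i$ and $\E^q_i$. Let $g_m=\E(f\mid\F_{\langle m\rangle})$. Then $R(f-g_m)=Rf-\E(Rf\mid\F_{\langle m\rangle})$, and (DC) gives $\Delta'(f-g_m)\to0$. All but finitely many of the operators $R$ annihilate the centered $\F_{\langle m\rangle}$-measurable functions. So $\Delta'\le C_m\|\cdot\|$ on the admissible ones. By (DC) again, the recentered truncations of $g_m$ converge to $g_m$ in $\Delta'$.

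To pass from $\Delta'$ to $\Delta_\A$ we approximate by coboundaries, as \citet{cuny} does in one dimension. Let $\Gamma_N=\prod_{q\in M}(I-K_q^N)$. For $q\in M$, the contraction $K_q^N$ commutes with every operator in $\Delta_\A$, and it tends to zero in $L^2$ on centered functions. Hence $\Delta_\A(f-\Gamma_Nf)\to0$ by (DC). Next,
\[
\sum_{0\le i<k}K_q^i(I-K_q^N)=\sum_{0\le i<N}K_q^i(I-K_q^k)
\]
has operator norm at most $2N$ for every $k$. Since $\sum k^{-3/2}<\infty$, we get $\Delta_\A(\Gamma_N(f-g))\le C_N\Delta'(f-g)$ for admissible $g$. If $g$ is bounded, local and admissible, then so is $\Gamma_Ng$. This proves (a).

(b) Take $\mathbb T=\{{\bf 1}\}$. If $g$ is centered and $\F_{\langle m\rangle}$-measurable, then $\Pi_kg=0$ for $|k|_\infty>m$, and the remaining terms telescope to $g$. The $\Pi_k$ are mutually orthogonal projections, so $f=\sum_k\Pi_kf$ in $L^2$ by density. Listed in lexicographic order, the variables $(\Pi_kf)\circ T_u$, ${\bf 1}\preceq u\preceq n$, are martingale differences. Proposition~\ref{prop:max} with $\ell=b=1$ gives
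\[
\|f\|_*\le C\sum_k\|\Pi_kf\|_{\A,1}.
\]
The argument used for $\Delta'$, with $R=\Pi_k$, approximates $f$ in the norm on the right by bounded centered local functions. Lemma~\ref{lem:approx} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
In case (i), $e_j(\A)=0$ for large $j$. In case (ii), the covering numbers are polynomial \citep[Theorem~2.6.4]{vdVW}, so $e_j(\A)\le C2^{-c2^j}$. In case (iii), $e_j(\A)\le C2^{-j/\beta}$. Now apply \eqref{eq:holder}.
\end{proof}

\section{Orthomartingales and Lexicographic Martingales}\label{sec:opt}
We now prove Theorem~\ref{thm:2}. The two lemmas of this section are proved in Section~\ref{sec:aux}.

\begin{Lem}\label{lem:I}
Let $Y\in L^2$ and $2^{-C2^j}\le v_j\le\min(1,C2^{-c2^j})$ for some $c,C>0$. Then $I_\ell(Y)<\infty$ if and only if $\sum_j2^{j\ell/2}\|Y\|_{(v_j)}<\infty$.
\end{Lem}

For $f\in\mathcal D_d(Y)$, apply Theorem~\ref{thm:1}(a) with all directions in $H$. For $f\in\mathcal D_1(Y)$, apply Theorem~\ref{thm:1}(b). In both cases the series has a single term, and $\|f\|_{(s)}\le\|Y\|_{(s)}$. Together with Lemma~\ref{lem:I}, this gives sufficiency in all three parts of Theorem~\ref{thm:2}.

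For necessity, we superpose finite arrays living on widely separated scales, in the spirit of \citet{EV}. Let $\{\eta_l\}_{l\in\Z^d}$ be i.i.d.\ and uniform on $[-1,1]$. In this section $n$ is an integer. A {\it pattern of side $n$} is a family $\{X_u\}_{u\in[n]^d}$ of bounded functions of finitely many $\eta_l$. We use two types.
\begin{itemize}
\item {\it Type $1$}: $X_u$ depends only on the $\eta_l$ with $l\lex u$, and is odd in $\eta_u$.
\item {\it Type $d$}: $X_u$ depends only on the $\eta_l$ with $l\preceq u$, and is odd in $\eta_{u_q\e_q}$ for each $q$.
\end{itemize}
Write $X(A)=\sum_u\lambda(nA\cap R_u)X_u$. The pattern has {\it gain $L$} on a finite class $\C$ if
\[
\PP\Big(\max_{A\in\C}X(A)\ge Ln^{d/2}\Big)\ge4^{-d-1}.
\]
A class $\C'$ of subsets of $[0,1]^d$ {\it reproduces} $\C$ if, for all $A\in\C$ and $z\in[0,1]^d$, some $A'\in\C'$ satisfies $(2A'-z)\cap[0,1]^d=A$ up to a null set.

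\begin{Lem}\label{lem:plant}
For $m\ge1$, let $X^m$ be a pattern of type $\ell$ and side $n_m\to\infty$, with gain $4^{md}$ on $\C_m$. Let $\C_m'$ reproduce $\C_m$. Put
\[
\nu(x)=\sum_mn_m^{-d}\sum_u\PP(|X^m_u|>x),
\]
and suppose that $\int_0^\infty x\nu(x)\,dx<\infty$. Then there is a function $f$ on a product probability space with $\PP(|f|>x)\le\nu(x)$ for all $x\ge0$ and
\[
\liminf_{m\to\infty}\PP\Big(\sup_{A\in\C'_m}|S_{2n_m{\bf 1}}(f,A)|\ge2^{md-1}n_m^{d/2}\Big)>0 .
\]
It is an orthomartingale difference if $\ell=d$, and a lexicographic martingale difference if $\ell=1$.
\end{Lem}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:2}]
{\it Step 1: the common scheme.} In each case we shall choose an infinite set $\J$ of levels $j\ge0$, and numbers $v_j\le1$ decreasing strictly to $0$ along $\J$, such that
\begin{equation}\label{eq:div}
\sum_{j\in\J}2^{j\ell/2}\|Y\|_{(v_j)}=\infty .
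\end{equation}
Let $j'$ be the successor of $j$ in $\J$. Define bounded odd functions and their weights by
\[
\zeta_j(\eta)=\sgn(\eta)\,Q_Y(v_j|\eta|)\ind_{\{v_j|\eta|>v_{j'}\}},\qquad
\alpha_j^2=v_j\E\zeta_j(\eta_{\bf 0})^2=\int_{v_{j'}}^{v_j}Q_Y^2 .
\]
Since $\|Y\|_{(v_j)}\le\sum_{i\in\J,\,i\ge j}\alpha_i$, exchanging the sums in \eqref{eq:div} gives $\sum_{j\in\J}2^{j\ell/2}\alpha_j=\infty$. Also,
\begin{equation}\label{eq:tail}
\sum_{j\in\J}v_j\PP(|\zeta_j(\eta_{\bf 0})|>x)\le\lambda\{u\in(0,1):Q_Y(u)>x\}=\PP(|Y|>x).
\end{equation}

For each finite $G\subset\J$, we shall construct patterns of type $\ell$ and arbitrarily large side $n$, together with a random set $A$ taking finitely many values. They will satisfy
\begin{gather}
n^{-d}\sum_u\PP(|X_u|>x)=\sum_{j\in G}v_j\PP(|\zeta_j(\eta_{\bf 0})|>x),\label{eq:P1}\\
n^{-d/2}X(A)\Rightarrow Z_G=\sum_{j\in G}\alpha_j2^{-j\ell/2}\prod_{q=1}^\ell\sum_{i=1}^{2^j}(N^q_{j,i})^+,\label{eq:P2}
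\end{gather}
where the $N^q_{j,i}$ are independent standard normal variables.

Put $a_G=\sum_{j\in G}2^{j\ell/2}\alpha_j$. Then $\E Z_G=(2\pi)^{-\ell/2}a_G$ and $\|Z_G\|_2\le2^{-\ell/2}a_G$. If $a_G>0$, the Paley--Zygmund inequality gives
\[
\PP(Z_G>\E Z_G/2)\ge\pi^{-\ell}/4>4^{-d-1}.
\]
We may therefore choose disjoint sets $G_m$, and then sides $n_m\to\infty$, so that the $m$-th pattern has gain $4^{md}$ on the class $\C_m$ of possible values of $A$. By \eqref{eq:tail} and \eqref{eq:P1}, Lemma~\ref{lem:plant} yields $f\in\mathcal D_\ell(Y)$. It remains to construct the patterns and the reproducing classes.

{\it Step 2: part (i).} Suppose that the series diverges. Let $h_j$ be the power of $1/2$ with $4^{-d}s_j<h_j^d\le2^{-d}s_j$. Put $\J=\{j:h_{j+1}<h_j\}$ and $v_j=h_j^d$. If $j\in\J$ and $h_i=h_j$, then $i\le j$ and $\|Y\|_{(s_i)}\le2^d\|Y\|_{(v_j)}$. So \eqref{eq:div} holds.

The intervals $(h_j,2h_j]$, $j\in\J$, are disjoint subsets of $[0,1]$. Cut the $j$-th one into $2^j$ equal half-open {\it windows}. Let $\A$ consist of $[0,1]^d$ and all sets
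\[
\frac12\Big(z+\bigcup_{j\in\J}A_j\Big),\qquad z\in[0,1]^d,
\]
where $A_j$ is a product of $d$ possibly empty unions of windows of level $j$.

We bound the entropy of $\A$. Deleting the levels $i\ge j$ moves such a set by at most $s_j/2$ in $\rho$. The remaining union has at most $2^{d2^j}$ possible values, each made of at most $2^{jd}$ cubes. Rounding $z$ to a grid of mesh $s_j2^{-jd}/(4d)$ moves it by at most another $s_j/2$. As $s_j\ge2^{-2^j}$, this leaves at most $2^{C2^j}$ sets, all in $\A$. Hence $e_{j+c}(\A)\le s_j$ for some $c=c(d)$.

Let $n$ be a large power of $2$. If $u/n\in(h_j,2h_j]^d$ with $j\in G$, set
\[
X_u=\zeta_j(\eta_u)\quad(\ell=1),\qquad
X_u=\zeta_j(\eta_{u_1\e_1})\prod_{q=2}^d\sgn\eta_{u_q\e_q}\quad(\ell=d).
\]
Set $X_u=0$ elsewhere. The product form is borrowed from the example of two independent martingales in \citet{WW}.

For $\ell=d$ and $j\in G$, let the $q$-th factor of $A_j$ be the union of the windows over which the $q$-th factor of $X_u$ has a positive sum. For $\ell=1$, let $A_j$ be the union of the slabs $(\text{window})\times(h_j,2h_j]^{d-1}$ with a positive sum. Put $A=\bigcup_{j\in G}A_j$. Then \eqref{eq:P1} is immediate, and \eqref{eq:P2} follows from the classical central limit theorem. Since $\A$ reproduces every $\C_m$, part (i) follows.

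{\it Step 3: part (iii).} Here the windows are placed by a binary search, the device behind the lower bound for online learning of thresholds \citep{littlestone}. Put $\omega_j=3^{-2^{j+1}}$ and $v_j=2^j\omega_j^2$ for all $j\ge0$. If $I_1(Y)=\infty$, then \eqref{eq:div} holds with $\ell=1$ by Lemma~\ref{lem:I}.

The {\it stages} of level $j\in G$ are the integers $i$ with $2^j\le i<2^{j+1}$. Give each of them a half-open interval $J_i$ of length $\omega_j$. Place these intervals consecutively from $0$, in increasing order of $i$. They fit in $(0,1]$ because $\sum_j2^j\omega_j<1$. Let $n$ be a large power of $3$, so that all endpoints below are multiples of $1/n$.

Start with the search interval $(0,1]$ and run through the stages in increasing order. At stage $i$, of level $j$, the search interval is $(a,a+3\theta]$ for some $\theta\ge3^{-i}\ge\omega_j$. Let $O_i=(a+\theta,a+\theta+\omega_j]$, and set
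\[
X_u=\zeta_j(\eta_u)\qquad\text{for }u/n\in J_i\times O_i\times(0,1]^{d-2}.
\]
Let $Z_i$ be the sum of these variables. The next search interval is $(a+2\theta,a+3\theta]$ if $Z_i>0$, and $(a,a+\theta]$ otherwise. All other $X_u$ are zero.

The window $O_i$ is determined by variables whose first index lies before $nJ_i$. So the pattern has type $1$, and \eqref{eq:P1} holds. Stage $i$ uses exactly $n^d\omega_j^2$ fresh variables, so the $Z_i$ are independent sums of i.i.d.\ terms.

Let $x$ be the right endpoint of the last search interval. If $Z_i>0$, then $O_i\subset[0,x]$. Otherwise $O_i\cap[0,x]=\emptyset$. For $A=[0,1]\times[0,x]\times[0,1]^{d-2}$, we conclude that
\[
X(A)=\sum_iZ_i^+ .
\]
This gives \eqref{eq:P2}. The rectangles $[0,t]$ reproduce these sets: take $t_2=(z_2+x)/2$ and $t_q=1$ for $q\ne2$. This proves (iii), and hence (ii) for $\ell=1$.

{\it Step 4: part (ii) for $\ell=d$.} Now take $v_j=(2^j\omega_j^2)^d$. If $I_d(Y)=\infty$, then \eqref{eq:div} holds by Lemma~\ref{lem:I}. Let $\kappa$ be a large power of $3$ and let $n=\kappa^2$. Identify $[\kappa]^2$, in lexicographic order, with $[n]$.

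For each $q$, run the two-dimensional search of Step~3 on $[\kappa]^2$, driven by $\eta_{a\e_q}$, $a\in[n]$. Use the functions $\zeta_j$ if $q=1$, and the function $\sgn$ if $q\ge2$. Let $\xi^{q,j}_a$, $a\in[n]$, be the part of the resulting array that belongs to level $j$, and let $x_q$ be the final endpoint. Set
\[
X_u=\sum_{j\in G}\prod_{q=1}^d\xi^{q,j}_{u_q},\qquad
A=\prod_{q=1}^d\{y\in(0,1]:\kappa y\in\Z+(0,x_q]\}.
\]
This pattern has type $d$. Its levels have disjoint supports, which gives \eqref{eq:P1}. Moreover, $X(A)$ is the sum over $j$ of the product over $q$ of the sums $\sum_iZ_i^+$ at level $j$ in the $q$-th search. Each such $Z_i$ has $n\omega_j^2$ terms, so \eqref{eq:P2} holds.

Let $\C'_m$ consist of the products of $d$ preimages in $(0,1]$ of arcs of $\R/\Z$ under $y\mapsto2\kappa_my$, where $n_m=\kappa_m^2$. It reproduces $\C_m$, and it cuts at most $(r^2+1)^d$ subsets out of any $r$ points. Put
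\[
\A=\{[0,1]^d\}\cup\{2^{-m}({\bf 1}+A):m\ge1,\ A\in\C'_m\}.
\]
Sets with different $m$ lie in disjoint cubes. So $\A$ cuts at most $r(r^2+1)^d+2$ subsets out of $r$ points, and it is a VC class. With $N=2^{m+1}n_m$,
\[
S_{N{\bf 1}}\big(f,2^{-m}({\bf 1}+A)\big)=S_{2n_m{\bf 1}}(f,A)\circ T_{2n_m{\bf 1}}.
\]
Since $2^{md-1}n_m^{d/2}/N^{d/2}\to\infty$, Lemma~\ref{lem:plant} completes the proof.
\end{proof}

\begin{Example}\label{ex:convex}
For the convex subsets of $[0,1]^2$ one has $\beta=1/2$ \citep{bronshtein}. So the invariance principle holds over this class if $\sum_k\|\Pi_kf\|_p<\infty$ for some $p>4$. No $p<4$ suffices.

To see this, inscribe a regular $N$-gon in a fixed disc. It cuts off $N$ caps, each of area of order $N^{-3}$, and its union with any family of caps is convex. Put $X_u=y\sgn\eta_u$ if $R_u/n$ lies in a cap, and $X_u=0$ otherwise. Selecting the caps with a positive sum shows, as in Step~1, that this pattern has gain $cyN^{-1/2}$ for large $n$. Take $N_m=2^{m^2+1}$ and $y_m=c^{-1}16^mN_m^{1/2}$. Then $\sum_my_m^pN_m^{-2}<\infty$ for all $p<4$. Lemma~\ref{lem:plant} gives a counterexample $f=\Pi_{\bf 0}f$ in $\bigcap_{p<4}L^p$. We do not settle the case $p=4$ for this particular class.
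\end{Example}

\section{Stationary Linear Random Fields}\label{sec:lin}
Let $f^{(k)}$ be obtained from $f$ by replacing $\epsilon_k$ with an independent copy. As observed by \citet{wu}, $\Pi_kf=\E(f-f^{(k)}\mid\G_k)$. Theorem~\ref{thm:1}(b) therefore applies whenever $\sum_k\|f-f^{(k)}\|_{\A,1}<\infty$. In particular, the requirement $p>2(V-1)$ in Theorem~2(i) of \citet{EVW} can be replaced by $p>2$. For functionals of linear fields we obtain the following.

\begin{Coro}
Let $\Psi$ be Lipschitz, $\sum_k|a_k|<\infty$ and $\E\epsilon_{\bf 0}^2<\infty$. Put $Z=\sum_ka_k\epsilon_{-k}$ and $f=\Psi(Z)-\E\Psi(Z)$. If $I_1(\epsilon_{\bf 0})<\infty$, then the invariance principle holds over every VC class. If $d=2$ and $\E|\epsilon_{\bf 0}|^p<\infty$ for some $p>4$, then it holds over the convex sets.
\end{Coro}
\begin{proof}
We have $\|f-f^{(k)}\|_{\A,1}\le C|a_{-k}|\,\|\epsilon_{\bf 0}\|_{\A,1}$. The last norm is finite by Lemma~\ref{lem:I} in the first case, and by \eqref{eq:holder} in the second.
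\end{proof}

The two examples below concern the directions in $M$. In both, $d=2$.

\begin{Example}\label{ex:mixed}
Let the $\epsilon_k$ be centered with unit variance, and let $f=\sum_{i,j\ge0}a_ib_j\epsilon_{(-i,-j)}$. Take $b_j=(-1)^j/(j+1)$. Take $a_i=2^{-l/2}$ if $i=2^{2^l}$, and $a_i=0$ otherwise. For $\A=\{[0,1]^2\}$, the series $\Delta_\A(f)$ factorizes. A direction with coefficients $c_i$ contributes $\sum_i|c_i|$ if it is in $H$, and
\[
\mu(c)=\sum_{k\ge1}k^{-3/2}\Big(\sum_{i\ge0}(c_i+\dots+c_{i+k-1})^2\Big)^{1/2}
\]
if it is in $M$.

Now $\sum_i|a_i|<\infty$, and $\mu(b)<\infty$ because $|b_j+\dots+b_{j+k-1}|\le|b_j|$. So Theorem~\ref{thm:1}(a) applies with $H=\{1\}$ and $M=\{2\}$. On the other hand, $\sum_j|b_j|=\infty$, and $\mu(a)\ge a_N\sum_{k\le N}k^{-1}$ for every $N$, whence $\mu(a)=\infty$. Thus both Hannan's condition and the Maxwell--Woodroofe condition fail.
\end{Example}

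\begin{Example}\label{ex:MW}
For $m\ge1$ put $n=2^m$. Let the $\chi^m_l$ be independent symmetric variables in $\{-1,0,1\}$ with $\PP(\chi^m_l\neq0)=(4n)^{-2}$, and encode $(\chi^m_l)_{m\ge1}$ as $\epsilon_l$. Define
\[
g_m=\sum_{i=0}^{n-1}\chi^m_{(-i,\,i+1-n)},\qquad f=\sum_{m\ge1}m\,(I-U_1^{-1})(I-U_2^{-1})g_m .
\]
By Rosenthal's inequality, $\|g_m\|_p\le C_p2^{-m/p}$ for $2\le p<\infty$. So $f$ is $\F_{\bf 0}$-measurable and its rectangular sums are bounded in $L^p$. The Maxwell--Woodroofe condition therefore holds in every such $L^p$.

Consider the VC class of the sets $\{x\in[0,1]^2:x_1+x_2\le c\}$. With probability at least $1/64$, exactly one $\chi^m_l$ with $l\in\{1-n,\dots,3n\}^2$ is nonzero, and its index lies in $[n]^2$. Then, for $k\in\{0,\dots,3n\}^2$, the field $g_m\circ T_k$ vanishes except at $n$ sites of $[2n-1]^2$. These sites lie on a line $k_1+k_2=s$, and the field has a common value $\pm1$ there.

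Take $c=(s-1)/(3n)$. The weights equal $1/2$ on that line and $0$ above it, so the $m$-th term contributes $\pm mn/2$ to $S_{3n{\bf 1}}(f,A)$. The other terms are symmetric and independent of $\chi^m$. Hence $\sup_A|S_{3n{\bf 1}}(f,A)|\ge mn/2$ with probability at least $1/128$, and the invariance principle over this class fails.
\end{Example}

\section{A Maximal Inequality}\label{sec:max}
The proof of Proposition~\ref{prop:max} is a chaining argument with a separate truncation at each level, as in \citet{bass}. Entropy conditions weighted by a quantile function go back to \citet{DMR}. No brackets are available here, so we control the large values through the smoothness of $\ell^p$, as in Nemirovski's inequality \citep[see][]{DGVW}.

We use two known inequalities, valid for $p\ge2$. Real martingale differences satisfy $\|\sum_id_i\|_p^2\le(p-1)\sum_i\|d_i\|_p^2$ \citep{rio}. Martingale differences with values in a finite-dimensional $\ell^p$ space, with norm $|\cdot|_p$, satisfy $\E|\sum_id_i|_p^2\le(p-1)\sum_i\E|d_i|_p^2$ \citep{pinelis}.

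Let $\{D_u\}$ be any $\ell$-fold martingale difference array. Apply Doob's inequality in each coordinate in turn, and then these two inequalities in each coordinate in turn. For scalars $a_u$ and vectors $x_u$, this gives
\begin{align}
\Big\|\max_t\Big|\sum_{u\preceq t}a_uD_u\Big|\Big\|_p&\le(4p)^{\ell/2}\Big(\sum_ua_u^2\|D_u\|_p^2\Big)^{1/2},\label{eq:scalar}\\
\Big\|\max_t\Big|\sum_{u\preceq t}x_uD_u\Big|_p\Big\|_2&\le(4p)^{\ell/2}\Big(\sum_u|x_u|_p^2\|D_u\|_2^2\Big)^{1/2}.\label{eq:vector}
\end{align}

\begin{Lem}\label{lem:step}
In the setting of Proposition~\ref{prop:max}, let $p\ge2$ and $0<s\le1$. Let $F\subset[-1,1]^V$ have at most $2^p$ elements, each with $\sum_ua_u^2\le2s|V|$. Then
\[
\Big\|\max_{a\in F}\Phi(a)\Big\|_2\le C_\ell\,p^{\ell/2}(b|V|)^{1/2}\|D\|_{(s)}.
\]
\end{Lem}
\begin{proof}
Let $y=Q_D(s)$. Then $y\sqrt s\le\|D\|_{(s)}$ and $\PP(|D|>y)\le s$. Split each array into the two martingale difference arrays
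\[
D'_u=\Theta_u(D_u\ind_{\{|D_u|\le y\}}),\qquad D''_u=\Theta_u(D_u\ind_{\{|D_u|>y\}}).
\]
We have $|D'_u|\le2^\ell y$. Since $\Theta_u$ is an orthogonal projection, $\|D''_u\|_2\le\|D\|_{(s)}$. With the obvious notation, $\Phi\le\Phi'+\Phi''$.

For fixed $a\in F$, use \eqref{eq:scalar} on each $V_c$ and the Cauchy--Schwarz inequality in $c$. This gives
\[
\|\Phi'(a)\|_p\le(4p)^{\ell/2}2^\ell y\,(2sb|V|)^{1/2}.
\]
Moreover, $\|\max_F\Phi'\|_2\le|F|^{1/p}\max_F\|\Phi'(a)\|_p$, and $|F|^{1/p}\le2$.

For $\Phi''$, apply \eqref{eq:vector} on each $V_c$ to the vectors $x_u=(a_u)_{a\in F}$, which satisfy $|x_u|_p\le2$. This gives
\[
\Big\|\max_{a\in F}\Phi''(a)\Big\|_2\le2(4p)^{\ell/2}\|D\|_{(s)}\sum_c|V_c|^{1/2}\le2(4p)^{\ell/2}\|D\|_{(s)}(b|V|)^{1/2}.
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
We may assume that $0<\|D\|_{\A,\ell}<\infty$. The map $s\mapsto\|D\|_{(s)}$ is continuous. So there are numbers $s_j\in(0,1]$ and $s_j$-nets $\A_j\subset\A$ with $|\A_j|\le2^{2^j}$ and
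\[
\sum_j2^{j\ell/2}\|D\|_{(s_j)}\le2\|D\|_{\A,\ell}.
\]
By \eqref{eq:holder}, $s_j\to0$. For $A\in\A$, choose $A_j\in\A_j$ with $\rho(A,A_j)\le s_j$. Then $w(A_j)\to w(A)$. Since $\Phi$ is a seminorm on $\R^V$,
\[
\Phi(w(A))\le\Phi(w(A_0))+\sum_{j\ge0}\Phi\big(w(A_{j+1})-w(A_j)\big).
\]
Bound the first term by Lemma~\ref{lem:step} with $p=2$ and $s=1$. As $A$ varies, the vector $a=w(A_{j+1})-w(A_j)$ takes at most $2^{2^{j+2}}$ values, and
\[
\sum_ua_u^2\le\sum_u|a_u|\le(s_j+s_{j+1})|V| .
\]
Apply Lemma~\ref{lem:step} with $p=2^{j+2}$ and $s=\max(s_j,s_{j+1})$, and sum over $j$.
\end{proof}

\section{Auxiliary Proofs}\label{sec:aux}
\begin{proof}[Proof of Lemma~\ref{lem:I}]
Assume that $Y\ne0$, and put $r(x)=\|Y\ind_{\{|Y|>x\}}\|_2$. By Chebyshev's inequality and by truncation,
\[
r(\|Y\|_2s^{-1/2})\le\|Y\|_{(s)}\le s^{1/4}+r(s^{-1/4}).
\]
The function $r$ is nonincreasing. Hence, for some integer $i$ and all large $j$,
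\[
r(2^{2^{j+i}})\le\|Y\|_{(v_j)}\le v_j^{1/4}+r(2^{2^{j-i}}).
\]
So the series in the lemma converges if and only if $\sum_j2^{j\ell/2}r(2^{2^j})$ does. Splitting the integral at the points $2^{2^j}$ shows that this is equivalent to $I_\ell(Y)<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
For each $m$, take a copy $\eta^m$ of the field $\eta$. Also mark each site of $\Z^d$ with probability $(3n_m)^{-d}$. Make all these choices independently, and call $\eta^m$ with its marks {\it layer $m$}. Encode the data of all layers at site $l$ as one real variable $\epsilon_l$. This defines a product probability space.

Evaluate $X^m$ on $\eta^m$. Put $f_m=X^m_u\circ T_{-u}$ if $-u$ is the only site of $-[n_m]^d$ marked in layer $m$. Put $f_m=0$ if there is no such $u$. Let $f=\sum_m2^{-m}f_m$. Then
\[
|f|\le f^*:=\sup_m|f_m|,\qquad \PP(f^*>x)\le\sum_m(3n_m)^{-d}\sum_u\PP(|X^m_u|>x)\le\nu(x).
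\]
In particular, $f^*\in L^2$.

For type $1$, the function $f_m$ is $\G_{\bf 0}$-measurable and odd in $\eta^m_{\bf 0}$. So $f_m=\Pi_{\bf 0}f_m$. For type $d$, it is $\F_{\bf 0}$-measurable, and its term indexed by $u$ is odd in $\eta^m_l$ with $l=u_q\e_q-u$. Since $l_q=0$, we get $\E^q_{-1}f_m=0$ for each $q$. So $f_m=P^1_0\cdots P^d_0f_m$. In both cases the identity passes to $f$ and to $g_m=f-2^{-m}f_m$. In particular, the shifts of $g_m$ are orthogonal.

Fix $m$ and write $n=n_m$. With probability at least $3^{-d}/4$, layer $m$ has exactly one mark in $\{1-n,\dots,2n-1\}^d$, and this mark $z$ lies in $[n]^d$. On that event, for $k\in[2n]^d$, we have $f_m\circ T_k=X^m_{k-z}\circ T_z$ if $k-z\in[n]^d$, and $f_m\circ T_k=0$ otherwise. If $A'\in\C'_m$ corresponds to $A\in\C_m$ and to the point $z/n$, it follows that
\[
S_{2n{\bf 1}}(f_m,A')=X^m(A)\circ T_z .
\]
The marks are independent of $\eta^m$. So there is a random set $A'\in\C'_m$, taking finitely many values and determined by layer $m$, such that
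\[
\PP\big(2^{-m}S_{2n{\bf 1}}(f_m,A')\ge2^{md}n^{d/2}\big)\ge3^{-d}4^{-d-2}.
\]
The shifts of $g_m$ are independent of layer $m$. By orthogonality,
\[
\|S_{2n{\bf 1}}(g_m,A')\|_2\le(2n)^{d/2}\|f^*\|_2 .
\]
Hence $\PP(|S_{2n{\bf 1}}(g_m,A')|>2^{md-1}n^{d/2})\to0$ as $m\to\infty$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Alexander and Pyke(1986)]{AP} Alexander, K.~S. and Pyke, R. (1986). A uniform central limit theorem for set-indexed partial-sum processes with finite variance. {\it Ann. Probab.} 14, 582--597.
\bibitem[Bass(1985)]{bass} Bass, R.~F. (1985). Law of the iterated logarithm for set-indexed partial sum processes with finite variance. {\it Z. Wahrsch. Verw. Gebiete} 70, 591--608.
\bibitem[Billingsley(1999)]{billingsley} Billingsley, P. (1999). {\it Convergence of Probability Measures}, 2nd ed. Wiley.
\bibitem[Bronshtein(1976)]{bronshtein} Bronshtein, E.~M. (1976). $\varepsilon$-entropy of convex sets and functions. {\it Siberian Math. J.} 17, 393--398.
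\bibitem[Cuny(2017)]{cuny} Cuny, C. (2017). Invariance principles under the Maxwell--Woodroofe condition in Banach spaces. {\it Ann. Probab.} 45. arXiv:1403.0772.
\bibitem[Cuny et al.(2026)]{CDM} Cuny, C., Dedecker, J. and Merlev\`ede, F. (2026). On the weak invariance principle for random fields with commuting filtrations under $L^1$-projective criteria. {\it Electron. J. Probab.} 31. arXiv:2503.20380.
\bibitem[Dedecker(2001)]{dedecker} Dedecker, J. (2001). Exponential inequalities and functional central limit theorems for random fields. {\it ESAIM Probab. Stat.} 5, 77--104.
\bibitem[Doukhan et al.(1995)]{DMR} Doukhan, P., Massart, P. and Rio, E. (1995). Invariance principles for absolutely regular empirical processes. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 393--427.
\bibitem[D\"umbgen et al.(2010)]{DGVW} D\"umbgen, L., van de Geer, S., Veraar, M. and Wellner, J. (2010). Nemirovski's inequalities revisited. {\it Amer. Math. Monthly} 117, 138--160.
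\bibitem[El Machkouri and Ouchti(2006)]{EO} El Machkouri, M. and Ouchti, L. (2006). Invariance principles for standard-normalized and self-normalized random fields. {\it ALEA} 2. arXiv:math/0502135.
\bibitem[El Machkouri and Voln\'y(2003)]{EV} El Machkouri, M. and Voln\'y, D. (2003). Contre-exemple dans le th\'eor\`eme central limite fonctionnel pour les champs al\'eatoires r\'eels. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 39, 325--337.
\bibitem[El Machkouri et al.(2013)]{EVW} El Machkouri, M., Voln\'y, D. and Wu, W.~B. (2013). A central limit theorem for stationary random fields. {\it Stochastic Process. Appl.} 123, 1--14.
\bibitem[Giraudo(2018)]{giraudo} Giraudo, D. (2018). Invariance principle via orthomartingale approximation. {\it Stoch. Dyn.} 18. arXiv:1702.08288.
\bibitem[Hannan(1973)]{hannan} Hannan, E.~J. (1973). Central limit theorems for time series regression. {\it Z. Wahrsch. Verw. Gebiete} 26, 157--170.
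\bibitem[Klicnarov\'a et al.(2016)]{KVW} Klicnarov\'a, J., Voln\'y, D. and Wang, Y. (2016). Limit theorems for weighted Bernoulli random fields under Hannan's condition. {\it Stochastic Process. Appl.} 126. arXiv:1504.01419.
\bibitem[Littlestone(1988)]{littlestone} Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. {\it Machine Learning} 2, 285--318.
\bibitem[Maxwell and Woodroofe(2000)]{MW} Maxwell, M. and Woodroofe, M. (2000). Central limit theorems for additive functionals of Markov chains. {\it Ann. Probab.} 28, 713--724.
\bibitem[Peligrad and Utev(2005)]{PU} Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. {\it Ann. Probab.} 33, 798--815.
\bibitem[Peligrad et al.(2007)]{PUW} Peligrad, M., Utev, S. and Wu, W.~B. (2007). A maximal $L_p$-inequality for stationary sequences and its applications. {\it Proc. Amer. Math. Soc.} 135, 541--550.
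\bibitem[Peligrad and Zhang(2018)]{PZ} Peligrad, M. and Zhang, N. (2018). On the normal approximation for random fields via martingale methods. {\it Stochastic Process. Appl.} 128. arXiv:1702.01143.
\bibitem[Pinelis(1994)]{pinelis} Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. {\it Ann. Probab.} 22, 1679--1706.
\bibitem[Rio(2009)]{rio} Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. {\it J. Theoret. Probab.} 22, 146--163.
\bibitem[van der Vaart and Wellner(1996)]{vdVW} van der Vaart, A.~W. and Wellner, J.~A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.
\bibitem[Voln\'y and Wang(2014)]{VW} Voln\'y, D. and Wang, Y. (2014). An invariance principle for stationary random fields under Hannan's condition. {\it Stochastic Process. Appl.} 124, 4012--4029.
\bibitem[Wang and Woodroofe(2013)]{WW} Wang, Y. and Woodroofe, M. (2013). A new condition for the invariance principle for stationary random fields. {\it Statist. Sinica} 23, 1673--1696. arXiv:1101.5195.
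\bibitem[Wichura(1969)]{wichura} Wichura, M.~J. (1969). Inequalities with applications to the weak convergence of random processes with multi-dimensional time parameters. {\it Ann. Math. Statist.} 40, 681--687.
\bibitem[Wu(2005)]{wu} Wu, W.~B. (2005). Nonlinear system theory: another look at dependence. {\it Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\bibitem[Ziegler(1997)]{ziegler} Ziegler, K. (1997). Functional central limit theorems for triangular arrays of function-indexed processes under uniformly integrable entropy conditions. {\it J. Multivariate Anal.} 62, 233--272.
\end{thebibliography}

\end{document}
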